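\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\Pow}{\mathcal P}
\newcommand{\dotminus}{\mathbin{\dot-}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{On Integer-Division Bases and the Irrationality of $\sqrt2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Answering a question of Prunescu, Sauras-Altuzarra, and Shunia, the last of
these authors proved that addition, integer division, and $2^x$ do not
generate the Kalm\'ar elementary functions. We give a one-page proof that
needs no counting, no error estimates, and no earlier basis theorem. After
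passing to a subsequence, each of the three operations preserves the property
of being asymptotic to a fixed rational multiple of powers of two. The
sequence $\lfloor2^j\sqrt2\rfloor$ lacks this property, which excludes both
the integer logarithm and the remainder. We also give short proofs of
Shunia's companion results: the sparsity bound for fixed bases, completeness
with $x^y$, and completeness for predicates. The last two follow from the
fact that every elementary function is a difference of two terms in the three
operations.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\N=\{0,1,2,\ldots\}$. For a set $B$ of operations on $\N$, the class
$\langle B\rangle$ consists of the functions defined by finite terms in
variables, constants from $\N$, and members of $B$. The set $B$ is then called
a \emph{substitution basis} of that class. Our conventions are
$\lfloor x/0\rfloor=0$, $x\bmod0=x$, and $0^0=1$.

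The class $\E$ of Kalm\'ar elementary functions is generated from constants,
projections, $x+y$, and $x\dotminus y=\max\{x-y,0\}$ by substitution, bounded
sums, and bounded products. Building on work of
Mazzanti~\cite{Mazzanti2002} and Marchenkov~\cite{Marchenkov2007}, Prunescu,
Sauras-Altuzarra, and Shunia~\cite[Theorem~1]{PSS2026} showed that
\begin{equation}\label{eq:remainder-basis}
  \langle x+y,\ x\bmod y,\ 2^x\rangle=\E.
\end{equation}
Their Problem~15 asks whether the quotient can take the place of the remainder
here. Put
\[
  S=\langle x+y,\ \lfloor x/y\rfloor,\ 2^x\rangle,
  \qquad
  \mathcal T=\langle x+y,\ \lfloor x/y\rfloor,\ x^y\rangle.
\]
Shunia~\cite[Theorem~1]{Shunia2026} settled the problem by the following
theorem. Our main purpose is to prove it more simply.

\begin{theorem}[Function incompleteness]\label{thm:main}
We have
\[
  S=\langle x+y,\ xy,\ \lfloor x/y\rfloor,\ 2^x\rangle\subsetneq\E.
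\]
There is no $T\in S$ with $T(2^n)=n$ for all $n\in\N$, and $S$ contains
neither $\lfloor\log_2x\rfloor$ nor $x\bmod y$.
\end{theorem}

We also reprove the two positive results that accompany
it~\cite[Theorems~2 and~3]{Shunia2026}.

\begin{theorem}[Variable-base completeness]\label{thm:variable}
We have $\mathcal T=\E$, and a $\mathcal T$-term for an elementary function
can be computed from its elementary description.
\end{theorem}

\begin{theorem}[Predicate completeness]\label{thm:predicates}
The class $S$ contains all elementary functions of finite range. An $S$-term
for the characteristic function of an elementary predicate can be computed
from its elementary description.
\end{theorem}

The only earlier proof of Theorem~\ref{thm:main} known to us is Shunia's. It
counts the values below $M$ that a term takes on powers of two. To do so, it
freezes the small intermediate quotients, bounds the error made by deleting
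the other floors, controls the coefficients of the resulting rational
functions, and builds a finite approximating set for each of
them~\cite[Lemmas~7--9]{Shunia2026}. The remainder is then excluded by means
of~\eqref{eq:remainder-basis}.

We replace all of these steps by one invariant. Along a suitable subsequence
of inputs, a term is either zero or asymptotic to $r2^{e_j}$ with $r$
\emph{rational}. The induction examines only the last operation of the term.
A floor is harmless in the limit: if a quotient tends to infinity, rounding
does not change its asymptotics, and if it stays bounded, its floor is
constant on a subsequence. Hence no term can produce
$\lfloor2^j\sqrt2\rfloor$ from such inputs.

Several ingredients have earlier sources. The test identity $T(2^n)=n$ and the
distinction between small and large quotients come from~\cite{Shunia2026}.
Treating $2^U$ merely as some power of two is a step of that paper and
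of~\cite[Section~3]{PSS2026}. The stability of relative errors in the absence
of subtraction is a commonplace of numerical analysis~\cite{Higham2002}, and
it underlies \cite[Lemma~8]{Shunia2026}. Restrictions on the limits of ratios
of subtraction-free terms are familiar from the theory of Skolem functions;
see~\cite{BerarducciMamino}.

Sections~\ref{sec:operations} and~\ref{sec:separation} contain the whole proof
of Theorem~\ref{thm:main} and rely on no cited result. The remaining sections
concern the companion results. Section~\ref{sec:fixed-bases} recovers the
quantitative sparsity bound. Sections~\ref{sec:variable-base}
and~\ref{sec:predicates} derive Theorems~\ref{thm:variable}
and~\ref{thm:predicates} from a common lemma, without the binomial, gcd,
Hamming-weight, and hypercube constructions of~\cite{Shunia2026}. Like the
original proofs, these last two use~\eqref{eq:remainder-basis} in its
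effective form: a term over that basis can be computed from an elementary
description.

\section{Multiplication in the quotient class}\label{sec:operations}

The following identity is \cite[Lemma~4]{Shunia2026} with a slightly smaller
numerator.

\begin{lemma}[Multiplication]\label{lem:multiplication}
If $x,y\in\N$ and $N=2^{x+x+y+y}$, then
\[
  xy=\left\lfloor\frac{N}{\lfloor\lfloor N/x\rfloor/y\rfloor}\right\rfloor.
\]
In particular, $xy\in S$.
\end{lemma}

\begin{proof}
Both sides vanish if $xy=0$. Otherwise the denominator is
$q=\lfloor N/(xy)\rfloor$, and $q\geq xy$ because $N\geq(xy)^2$. Thus
$N=qxy+r$ with $0\leq r<xy\leq q$, so $\lfloor N/q\rfloor=xy$.
\end{proof}

\section{Tame sequences and the negative answer}\label{sec:separation}

Write $a_j\sim b_j$ when $a_j/b_j\to1$. Call a sequence $(a_j)$ of positive
reals \emph{tame} if
\[
  a_j\sim r\,2^{e_j}
  \qquad\text{for some rational $r>0$ and some integers $e_j$.}
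\]
Subsequences and termwise quotients of tame sequences are tame. Moreover,
\begin{equation}\label{eq:rational}
  \text{a finite limit of a tame sequence is rational.}
\end{equation}
Indeed, $a_j\to a$ gives $2^{e_j}\to a/r$, so $a/r$ is zero or an integer
power of two.

\begin{lemma}[Terms preserve tameness]\label{lem:tame}
Let $T$ be an $S$-term in $k$ variables, and let $(\mathbf x_j)$ be a sequence
in $\N^k$ that is tame in each coordinate. Then $(T(\mathbf x_j))$ has a
subsequence that is tame or identically zero.
\end{lemma}

\begin{proof}
We argue by induction on $T$, for all input sequences at once. The claim is
immediate when $T$ is a constant, a variable, or of the form $2^U$.

Let $T$ be $U+V$ or $\lfloor U/V\rfloor$, and put $u_j=U(\mathbf x_j)$ and
$v_j=V(\mathbf x_j)$. Apply the hypothesis to $U$, and then to $V$ on the
resulting subsequence. We may thus assume that each of $(u_j)$ and $(v_j)$ is
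tame or zero. If one of them is zero, the sum equals the other and the integer
quotient is zero. Otherwise $q_j=u_j/v_j$ is tame, and on a further
subsequence $q_j\to q\in[0,\infty]$.
\begin{itemize}
\item If $q=\infty$, then $u_j+v_j\sim u_j$ and
$\lfloor q_j\rfloor\sim q_j$. Both are tame once the finitely many indices
with $q_j<1$ are dropped.
\item If $q<\infty$, then $q$ is rational by~\eqref{eq:rational}, so
$u_j+v_j\sim(1+q)v_j$ is tame. The integers $\lfloor q_j\rfloor$ are bounded,
so they have a constant subsequence, which is tame or zero.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n_j=\lfloor2^j\sqrt2\rfloor\geq1$. Since $n_j/2^j\to\sqrt2$, it follows
from~\eqref{eq:rational} that $(n_j)$ has no tame subsequence. By
Lemma~\ref{lem:tame}, no function in $S$ produces $(n_j)$ from tame inputs.
But $2^{n_j}$ and $2^{n_j}+n_j\sim2^{n_j}$ are tame, and
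\[
  \log_2 2^{n_j}=n_j,\qquad (2^{n_j}+n_j)\bmod2^{n_j}=n_j.
\]
So $S$ contains no $T$ with $T(2^n)=n$ for all $n$, and it contains neither
the integer logarithm nor the remainder.

The generators of $S$ and the remainder are elementary, by the standard
formulas
\begin{gather*}
  2^x=\prod_{i<x}2,\qquad xy=\sum_{i<y}x,\\
  \lfloor x/y\rfloor=\sum_{i=1}^{xy}\bigl(1\dotminus(iy\dotminus x)\bigr),
  \qquad x\bmod y=x\dotminus y\lfloor x/y\rfloor.
\end{gather*}
Hence $S\subsetneq\E$. The equality in the theorem is
Lemma~\ref{lem:multiplication}.
\end{proof}

\begin{remark}[Other bases and other functions]\label{rem:other}
The proof applies unchanged to $\langle x+y,\lfloor x/y\rfloor,b^x\rangle$ for
any integer $b\geq2$: use powers of $b$ throughout, and take
$n_j=\lfloor b^j\sqrt2\rfloor$.

In base two, it also excludes $x\dotminus y$, the two-adic valuation, the
Hamming weight, and $\lfloor\sqrt x\rfloor$. These produce $n_j$ from the tame
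inputs $(2^{n_j}+n_j,2^{n_j})$, $2^{n_j}$, $2^{n_j}-1$, and $2^{2j+1}$,
respectively. One also sees why $x^y$ escapes the obstruction. The sequences
$2^j+1$ and $2^j$ are tame, whereas $(2^j+1)^{2^j}/2^{j2^j}$ tends to the
irrational number $\mathrm e$.
\end{remark}

\section{Sparsity for every fixed base}\label{sec:fixed-bases}

Shunia's counting theorem~\cite[Theorem~14]{Shunia2026} was not needed above.
It can be recovered by running the proof of Lemma~\ref{lem:tame} at finite
precision. Write $\Pow_b=\{b^e:e\in\N\}$.

\begin{theorem}[Uniform sparsity]\label{thm:sparsity}
Let $A$ be a term built from $k$ variables and constants by $m$ applications
of addition, multiplication, and integer division. There is a constant $C_A$
such that, for all integers $b\geq2$ and $M\geq1$,
\[
  \#\bigl(A(\Pow_b^k)\cap\{0,\ldots,M\}\bigr)\leq C_A(1+\log_2M)^{m+1}.
\]
\end{theorem}

\begin{proof}
Fix $b$. For $0<\epsilon\leq1$, let $\rho_A(\epsilon)$ be the least size of a
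nonempty set $R\subset(0,\infty)$ such that every nonzero $a\in A(\Pow_b^k)$
has an \emph{approximant} $a'=rb^e$, with $r\in R$, $e\in\Z$, and
$|a-a'|\leq\epsilon a'$. Constants and variables have $\rho_A=1$. Put
$L(\epsilon)=1+2\log_2(1/\epsilon)$. We claim that if $A$ is $U+V$, $UV$, or
$\lfloor U/V\rfloor$, then
\begin{equation}\label{eq:recursion}
  \rho_A(4\epsilon)\leq12\,L(\epsilon)\,\rho_U(\epsilon)\,\rho_V(\epsilon)
  \qquad(0<\epsilon\leq1/4).
\end{equation}

Choose smallest sets $R_U,R_V$ at precision $\epsilon$. For each pair
$(r,s)\in R_U\times R_V$, place $r,s,rs,r/s$ in $R$. At most $L(\epsilon)$
numbers $t=(r/s)b^d$ with $d\in\Z$ lie in $[\epsilon,1/\epsilon]$. For each of
them, also place in $R$ the number $s(1+t)$ and the positive integers in
$(t-4,t+3]$. Each pair contributes at most
$4+8L(\epsilon)\leq12L(\epsilon)$ elements.

We check that $R$ serves for $A$ at precision $4\epsilon$. Let $u,v$ be the
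values of $U,V$ at an input. If $uv=0$, the value of $A$ is $0$, $u$, or $v$,
and we use $R\supseteq R_U\cup R_V$. Otherwise take approximants $u'=rb^e$ and
$v'=sb^f$, and put $t=u'/v'$. Then
\[
  |u+v-(u'+v')|\leq\epsilon(u'+v'),\qquad
  |uv-u'v'|\leq3\epsilon u'v',\qquad
  |u/v-t|\leq3\epsilon t.
\]
This settles the product. For the sum and the quotient there are three cases.
\begin{itemize}
\item If $t>1/\epsilon$, then $u'$ approximates $u+v$. Also $t$ approximates
$\lfloor u/v\rfloor$, since rounding costs less than $1<\epsilon t$.
\item If $t<\epsilon$, then $v'$ approximates $u+v$, and
$\lfloor u/v\rfloor=0$.
\item Otherwise $u'+v'=s(1+t)b^f$ approximates $u+v$. Also $|u/v-t|\leq3$, so
$\lfloor u/v\rfloor$ is zero or belongs to $R$.
\end{itemize}
This proves~\eqref{eq:recursion}. Since $L(\epsilon/4)\leq5L(\epsilon)$,
induction gives $\rho_A(\epsilon)\leq CL(\epsilon)^m$ for
$0<\epsilon\leq1$, with $C$ depending only on $A$.

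Now take $\epsilon=1/(4M)$. An approximant of a value $a\in\{1,\ldots,M\}$
lies in $[4/5,4M/3]$ and within $1/3$ of $a$, so it determines $a$. For each
$r$, that interval contains at most $2+\log_2M$ numbers $rb^e$. Allowing for
the value zero, the count is at most $1+C(2+\log_2M)(5+2\log_2M)^m$.
\end{proof}

\section{Differences of terms and variable-base exponentiation}
\label{sec:variable-base}

Let $D$ be the class of integer-valued functions $A-B$ with $A,B\in S$. By
Lemma~\ref{lem:multiplication}, it is closed under sums, differences, and
products. We shall also use the predecessor term
$x\dotminus1=\lfloor x^2/(x+1)\rfloor$ of~\cite[Lemma~5]{Shunia2026}, which
comes from $x^2=(x-1)(x+1)+1$.

Differences of terms occur in~\cite[Lemma~24]{Shunia2026}, where they
represent certain geometric sums. Identity~\eqref{eq:quotient} below occurs,
with another choice of base, in~\cite[Lemma~16]{Shunia2026}, where it is
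evaluated in $\mathcal T$. The new point is that, for a base that is a power
of two, this identity makes the nonnegative members of $D$ closed under
integer division.

\begin{lemma}[Elementary functions as differences]\label{lem:difference}
If $f\in\E$, then $f\in D$ and $2^f\in S$. The corresponding terms can be
computed from an elementary description of $f$.
\end{lemma}

\begin{proof}
If $f=A-B\in D$ is nonnegative, then
\begin{equation}\label{eq:power}
  2^f=\lfloor2^A/2^B\rfloor\in S.
\end{equation}
Thus the nonnegative members of $D$, which include the constants and
projections, are closed under addition and $2^x$.
By~\eqref{eq:remainder-basis}, only closure under remainder is left to prove.
Since $f\bmod g=f-g\lfloor f/g\rfloor$, it suffices to show that
$\lfloor f/g\rfloor\in D$ for nonnegative $f,g\in D$.

Put $c=2^{f+1}$. By~\eqref{eq:power}, the functions $c$, $c^f=2^{(f+1)f}$, and
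$c^g=2^{(f+1)g}$ lie in $S$. So do $V=c-1$ and
$Q=\lfloor(c^f-1)/(c^g-1)\rfloor$. We claim that
\begin{equation}\label{eq:quotient}
  \lfloor f/g\rfloor=Q\bmod V.
\end{equation}
At an input where $g=0$, both sides vanish. Elsewhere write $f=qg+r$ with
$0\leq r<g$. From
\[
  c^f-1=(c^g-1)\sum_{i<q}c^{r+ig}+(c^r-1)
\]
we get $Q=\sum_{i<q}c^{r+ig}\equiv q\pmod V$. As $q\leq f<V$, the claim
follows. Hence $\lfloor f/g\rfloor=Q-V\lfloor Q/V\rfloor\in D$. Each step is
an explicit operation on terms, so the construction is effective.
\end{proof}

The next argument is an increasing version of Shunia's geometric
recovery~\cite[Lemma~17]{Shunia2026}.

\begin{proof}[Proof of Theorem~\ref{thm:variable}]
We have $S\subseteq\mathcal T\subseteq\E$, the second inclusion because
$x^y=\prod_{i<y}x$. Given $f\in\E$, put $N=2^f$. Then $N\in S$ by
Lemma~\ref{lem:difference}, and $N\geq f+1$. At each input, let $n\in\N$ be
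least with $(1+1/N)^n\geq f+1$. Bernoulli's inequality gives $n\leq Nf$. So
$n$ is the number of $i<Nf$ with $(N+1)^i<(f+1)N^i$, and is an elementary
function of the input. By minimality, or trivially if $n=0$,
\[
  f+1\leq(1+1/N)^n<(f+1)(1+1/N)\leq f+2.
\]
Lemma~\ref{lem:difference} gives $n=A-B$ with $A,B\in S$, and therefore
\[
  f+1=\left\lfloor\frac{(N+1)^AN^B}{N^A(N+1)^B}\right\rfloor\in\mathcal T.
\]
Applying the predecessor term yields $f\in\mathcal T$. The terms $N,A,B$ were
all obtained effectively.
\end{proof}

\section{Elementary predicates}\label{sec:predicates}

\begin{proof}[Proof of Theorem~\ref{thm:predicates}]
If $\chi\in\E$ takes only the values $0$ and $1$, then
$\chi=\lfloor2^\chi/2\rfloor$, and Lemma~\ref{lem:difference} effectively
supplies an $S$-term for $2^\chi$. An elementary $f$ bounded by a constant $M$
is the sum of the $M$ characteristic functions of the predicates
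$f\geq1,\ldots,f\geq M$.
\end{proof}

\begin{remark}[Nested remainders]
Lemma~\ref{lem:difference} shows in particular that
$2^{x\bmod(y\bmod z)}\in S$. This was left undecided
in~\cite[Remarks~6 and~28]{Shunia2026}.
\end{remark}

\section*{AI Assistance Disclosure}
This paper was written by Claude, an AI model made by Anthropic, working from
the text of~\cite{Shunia2026}. The proofs have not been refereed or
machine-checked.

\end{document}
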